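# A renewal proof that sublinearly Morse directions are generic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qing and Yang proved that, for a statistically convex-cocompact action with a contracting element, the sublinearly Morse directions have full conformal measure in the horofunction boundary. We give a short proof directly from the definitions, based on one renewal inequality. It needs no Hopf–Tsuji–Sullivan dichotomy, no growth gap for barrier-free elements, and no ergodic theory. The same proof covers all actions with a contracting element and purely exponential growth.

## 1. Introduction

### Setting

Let $G$ be a group, not virtually cyclic, acting properly by isometries on a proper geodesic space $X$. Fix $o\in X$ and write $|x|=d(o,x)$ and $|g|=|go|$. Balls $B(x,R)$ and neighbourhoods $N_R(Y)$ are closed. For closed $Y\subset X$, the set $\pi_Y(x)$ consists of the points of $Y$ nearest to $x$, called its *projections*.

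The set $Y$ is *$C$-contracting* if $\operatorname{diam}\pi_Y(\beta)\le C$ for every geodesic $\beta$ with $d(\beta,Y)\ge C$. We assume throughout that $G$ has a *contracting element* $f$. This means that $n\mapsto f^no$ is a quasi-isometric embedding whose image $A$ is $C$-contracting for some $C\ge1$.

The growth rate of $H\subset G$ is $\omega_H=\limsup_{t\to\infty}\frac1t\log\#\{h\in H:|h|\le t\}$. Put $\omega=\omega_G$. Let $\mathcal O_M$ be the set of $h\in G$ such that some geodesic, possibly constant, from $B(o,M)$ to $B(ho,M)$ has its interior outside $N_M(Go)$. The action is *statistically convex-cocompact* (SCC) if $\omega_{\mathcal O_M}<\omega<\infty$ for some $M$. The two-parameter definition in [Y1, QY] reduces to this one, since $\mathcal O_{M_2,M_2}\subset\mathcal O_{M_1,M_2}$. The action has *purely exponential growth* if $\omega<\infty$ and $\#\{g:|g|\le t\}\asymp e^{\omega t}$.

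The horofunction compactification $X\cup\partial X$ is the closure of the functions $b_z=d(\cdot,z)-|z|$, $z\in X$, under locally uniform convergence. We write $b_\xi$ for the function $\xi\in\partial X$. Let $\mu$ be a Borel probability measure on $\partial X$ such that
$$\mu(g^{-1}E)\asymp\int_E e^{-\omega b_\xi(go)}\,d\mu(\xi)\tag{1}$$
uniformly over $g\in G$ and Borel sets $E$. The measure $\mu_o$ of any $\omega$-dimensional conformal density satisfies (1) with equality.

A *sublinear function* is a continuous, increasing, concave function $\kappa:[0,\infty)\to[1,\infty)$ with $\kappa(t)/t\to0$. Such a function is subadditive. A *$(\lambda,Q)$-quasi-geodesic* is a path in which every subpath, say from $x$ to $y$, has length at most $\lambda d(x,y)+Q$. As in [QY], a geodesic ray $\gamma$ from $o$ is:

- *$\kappa$-contracting* if, for some $c$, we have $\operatorname{diam}(\pi_\gamma(x)\cup\pi_\gamma(y))\le c\,\kappa(|x|)$ whenever $d(x,y)\le d(x,\gamma)$;
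- *$\kappa$-Morse* if $d(x,\gamma)\le c(\lambda,Q)\,\kappa(|x|)$ for every point $x$ of every $(\lambda,Q)$-quasi-geodesic with endpoints on $\gamma$;
- *regularly contracting* if there are $\epsilon,D$ with the following property. For all $L>0$, all $\theta\in(0,1]$ and all large $T$, each subsegment of $\gamma[0,T]$ of length $\theta T$ contains a segment of length $L$ lying within $\epsilon$ of a $D$-contracting geodesic.

Write $b_\gamma=\lim_{t\to\infty}b_{\gamma(t)}$. A point $\xi\in\partial X$ is a *sublinearly Morse direction* if $b_\xi-b_\gamma$ is bounded for some $\kappa$-Morse ray $\gamma$. A *ray towards $\xi$* is a locally uniform limit of geodesics $[o,z_i]$ with $z_i\to\xi$. Such rays exist by Arzelà–Ascoli.

**Theorem 1.** *Suppose that the action is SCC, or that it has purely exponential growth. There is a sublinear function $\kappa$ such that, for $\mu$-almost every $\xi$, every ray $\gamma$ towards $\xi$ is $\kappa$-contracting, $\kappa$-Morse and regularly contracting, and $b_\xi-b_\gamma$ is bounded. In particular, the sublinearly Morse directions have full measure.*

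Section 6 gives the version for arbitrary convergence boundaries.

### Previous work

Gekhtman, Qing and Rafi [GQR] proved genericity for Teichmüller space, and for geodesically complete rank-one CAT(0) spaces with finite Bowen–Margulis measure. They used ergodicity of the geodesic flow. Conformal densities for general actions with a contracting element were developed by Coulon [C] and Yang [Y2]. Liu and Yang [LY] use that theory to prove a related genericity statement for cocompact actions.

The theorem for SCC actions is due to Qing and Yang [QY], and theirs is the only proof I know in this generality. It takes as input:

- the shadow lemma and the Hopf–Tsuji–Sullivan dichotomy [Y2];
- purely exponential growth and the growth gap for barrier-free elements [Y1, Theorems B and C];
- the criterion of [GQR] for a ray to be sublinearly Morse.

It then extends the growth gap to elements with a long barrier-free subsegment, treats excursions away from the orbit, and compares different rays in one boundary class.

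### What is new

Call a long subsegment near a translate of $A$ a *barrier*. Let $r(m)$ be, roughly, the measure of the directions that meet no barrier before time $m$. Sorting directions by their last barrier before time $T$ gives
$$\sum_{|g|\le T}e^{-\omega|g|}\,r(T-|g|)\lesssim1 .$$
The weights $e^{-\omega|g|}$ in this sum have total mass $\gtrsim T$, so $r$ is integrable. An integrable waiting time forces the gaps between barriers to be sublinear. This is the last-exit argument of classical renewal theory [F, Ch. XIII].

The inequality replaces both the dichotomy and the growth gap, and barrier-free elements are never counted. It also gives the extension to purely exponential growth, which [QY, §4.1] obtains only conditionally on the convergence of a certain series.

The supporting lemmas are elementary versions of known facts. Lemma 2 uses the cutting argument of [DPPS, ACT, Y1]. Lemmas 3–5 are standard. Barriers come from [Y1], and Lemma 6 is a form of the extension lemma there. Parts (a) and (b) of Lemma 9 follow ideas of [GQR] and [QRT]; for part (c), compare [Y2, LY]. We prove all of them, so the proof of Theorem 1 quotes no result from these papers.

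Constants implicit in $\lesssim$ and $\gtrsim$ depend only on the action, on $\mu$, and on the barrier length $L$ introduced in Section 3.

## 2. Growth

The growth hypothesis is used only through the following lemma.

**Lemma 2.** $\sum_{|g|\le T}e^{-\omega|g|}\gtrsim T$ *for all $T\ge0$.*

*Proof.* It suffices to find $\alpha<\omega$ such that $W(t)=\sum_{|g|\le t}e^{-\alpha|g|}$ satisfies $W(t)\gtrsim e^{(\omega-\alpha)t}$. Indeed, then
$$T\lesssim\int_0^Te^{-(\omega-\alpha)t}\,W(t)\,dt\le\frac1{\omega-\alpha}\sum_{|g|\le T}e^{-\omega|g|}.$$
Under purely exponential growth, $\omega>0$ because $G$ is infinite, and $\alpha=0$ works.

Under SCC, take $\omega_{\mathcal O_M}<\alpha<\omega$. Let $|g|\le s+t$. Cut $[o,go]$ at its last visit to $N_M(Go)$ up to time $\min(s,|g|)$, and at its first visit from that time on. Choosing orbit points within $M$ of the two cuts gives $g=g_1hg_2$ with
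$$h\in\mathcal O_M,\qquad|g_1|\le s+M,\qquad|g_2|\le t+M,\qquad|g_1|+|h|+|g_2|\le|g|+4M.$$
Hence $W(s+t)\le c\,W(s+M)W(t+M)$, where $c=e^{4\alpha M}\sum_{h\in\mathcal O_M}e^{-\alpha|h|}\in[1,\infty)$. So $V(t)=c\,W(t+2M)$ is submultiplicative, and
$$V(t)^j\ge V(jt)\ge e^{-\alpha jt}\,\#\{g:|g|\le jt\}.$$
Taking $j$-th roots and the upper limit in $j$ gives $V(t)\ge e^{(\omega-\alpha)t}$. Since also $W\ge1$, we get $W(t)\gtrsim e^{(\omega-\alpha)t}$ for all $t\ge0$. ∎

## 3. Barriers

**Lemma 3.** *Let $Y$ be $C$-contracting, and let $p\in\pi_Y(x)$ and $q\in\pi_Y(y)$ satisfy $d(p,q)>C$. Then every geodesic from $x$ to $y$ contains a subsegment in $N_{3C}(Y)$ that starts within $2C$ of $p$ and ends within $2C$ of $q$.*

*Proof.* The geodesic meets $N_C(Y)$ because $d(p,q)>C$. Let $x'$ and $y'$ be its first and last points there. Either $x'=x$, or $[x,x']$ is at distance $C$ from $Y$ and so has projection of diameter at most $C$. In both cases $d(x',p)\le2C$. Likewise $d(y',q)\le2C$. For the same reason, an excursion of $[x',y']$ outside $N_C(Y)$ has length at most $3C$, so it stays in $N_{3C}(Y)$. ∎

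**Lemma 4.** *There is $D$ such that every geodesic segment $\sigma\subset N_{3C}(A)$ is $D$-contracting.*

*Proof.* For each $x$, choose $i(x)\in\mathbb Z$ with $f^{i(x)}o\in\pi_A(x)$. Let $J=\max\{n:|f^n|\le7C\}$ and $\delta=3C+J|f|$. We first claim:

$(\ast)$ If $|i(x)-i(y)|>J$, then every geodesic $[x,y]$ passes within $\delta$ of $f^lo$ for every $l$ between $i(x)$ and $i(y)$.

To see this, walk along the subsegment given by Lemma 3 in steps of length at most $C$. At each step choose a point $f^no$ within $3C$, starting with $n=i(x)$ and ending with $n=i(y)$. The exponent changes by at most $J$ at each step, so it comes within $J$ of $l$.

Now let $[x,y]$ be a geodesic at distance more than $2\delta$ from $\sigma$, and let $p\in\pi_\sigma(x)$ and $q\in\pi_\sigma(y)$. We must bound $d(p,q)$. It suffices to bound $|i(p)-i(q)|$, which we may assume exceeds $J$.

By $(\ast)$, $f^lo$ is within $\delta$ of $\sigma$ for every $l$ between $i(p)$ and $i(q)$. For all but $3(J+1)$ of these $l$, it is also within $\delta$ of a point $w$ on $[p,x]$, $[x,y]$ or $[y,q]$, again by $(\ast)$. Then $d(w,\sigma)\le2\delta$, so $w\notin[x,y]$, and therefore $p$ or $q$ is a projection of $w$ to $\sigma$. Thus $f^lo$ lies within $3\delta$ of $p$ or $q$. This holds for boundedly many $l$. ∎

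**Lemma 5.** *There are $k\in G$ and $R>0$ such that every $x\in X$ satisfies $\pi_{uA}(x)\subset B(uo,R)$ for some $u\in\{1,k\}$.*

*Proof.* Suppose that no $R$ works for a given $k$. Then there are points $x_n$ with projections to $A$ and to $kA$ that both tend to infinity. By Lemma 3, $[o,x_n]$ has a subsegment in $N_{3C}(A)$ and one in $N_{3C}(kA)$. Both start at bounded distance from $o$, and their lengths tend to infinity. So $|f^{-i}kf^j|\le6C$ for infinitely many pairs $(i,j)$.

By properness, two of these pairs give the same element $s=f^{-i}kf^j$, and hence $sf^m\in\langle f\rangle s$ for some $m\ne0$. Thus $k$ lies in a double coset $\langle f\rangle s\langle f\rangle$, with $|s|\le6C$, that is a finite union of cosets of $\langle f\rangle$. There are finitely many such $s$. If this happened for every $k$, then $G$ would be virtually cyclic. ∎

Fix $L>0$. A **barrier** of a geodesic is a subsegment of length $L$ contained in $N_{3C}(gA)$ for some $g\in G$. By Lemma 4, barriers are $D$-contracting, with $D$ independent of $L$.

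Choose $N$ with $|f^N|\ge L+2R+6C$, and put $K=2|k|+|f^N|$. Say that $z\in X$ lies **behind** $g\in G$ if every geodesic to $z$, from $o$ or from a point $x$ with $|x|\le|g|-K$, has a barrier starting in $B(go,K)$. Let $U_g$ be the open set of $\eta\in\partial X$ such that all $z\in X$ close enough to $\eta$ lie behind $g$.

We need one property of a point $\xi\in\partial X$:
$$\text{if }z_i\to\xi\text{ and }z_i'\to\xi,\text{ then }d(o,[z_i,z_i'])\to\infty.\tag{2}$$
If it failed, then along a subsequence some points $w_i\in[z_i,z'_i]$ would converge to $w\in X$, and the points $y_i$ one unit from $w_i$ towards $z_i$ would converge to $y\in X$. Computing $b_\xi(y)-b_\xi(w)$ with $z_i$ gives $-1$, while computing it with $z_i'$ gives $+1$.

**Lemma 6.** *For all $g\in G$ and $\xi\in\partial X$ there is $a\in G$ with $|a|\le K$ and $ga\xi\in U_g$.*

*Proof.* By Lemma 5, choose $u,v\in\{1,k\}$ and $z_i\to\xi$ such that
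$$\pi_{uA}(g^{-1}o)\subset B(uo,R),\qquad\pi_{vA}(z_i)\subset B(vo,R)\ \text{ for all }i.$$
Then $\pi_{vA}(z)\subset B(vo,R+C)$ for all $z$ close to $\xi$. Otherwise Lemma 3 would give $z_i'\to\xi$ with $[z_i,z_i']$ meeting $B(vo,R+2C)$, contrary to (2).

Put $a=uf^Nv^{-1}$ and $Y=guA$. Then $|a|\le K$, and $ga$ maps $vA$ onto $Y$. Hence
$$\pi_Y(z)\subset B(guf^No,R+C)\quad\text{for all }z\text{ close to }ga\xi.$$
On the other hand $\pi_Y(o)\subset B(guo,R)$, so $d(o,Y)\ge|g|-|k|-R$. If $|x|\le|g|-K$, it follows that $[o,x]$ is at distance at least $C$ from $Y$. For such $x$, and for $x=o$, we get
$$\pi_Y(x)\subset B(guo,R+C).$$
So the projections of $x$ and $z$ are at least $L+4C$ apart. By Lemma 3, every geodesic $[x,z]$ has a barrier starting within $R+3C$ of $guo$, hence within $K$ of $go$. ∎

## 4. The renewal inequality

For $m\ge0$, let $X_m$ be the set of $z\in X$ such that some geodesic from $B(o,4C)$ to $z$ has no barrier starting at a time in $[1,m]$. Time is measured from the initial point of the geodesic. Put
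$$Z_m=\overline{X_m}\cap\partial X,\qquad r(m)=\mu(Z_m).$$
The function $r$ is non-increasing, and $r=1$ on $[0,1)$.

**Proposition 7.** *For all $T\ge0$,*
$$\sum_{|g|\le T}e^{-\omega|g|}\,r(T-|g|)\lesssim1.\tag{3}$$

*Proof.* For $|g|\le T$, put
$$E_g=U_g\cap\bigcup_{|a|\le K}ga\,Z_{T-|g|}.$$
By Lemma 6, the sets $(ga)^{-1}E_g$ with $|a|\le K$ cover $Z_{T-|g|}$. By (1) and the bound $b_\xi(x)\ge-|x|$, each of them has measure $\lesssim e^{\omega|g|}\mu(E_g)$. Therefore
$$e^{-\omega|g|}\,r(T-|g|)\lesssim\mu(E_g).$$
It remains to show that each $\eta\in\partial X$ lies in boundedly many $E_g$.

Suppose that the finite set $P=\{h:|h|\le T,\ \eta\in E_h\}$ is nonempty, and take $g\in P$ with $|g|$ minimal. For some $a$ with $|a|\le K$, the point $\eta$ is a limit of points of $gaX_{T-|g|}$. Choose such a point $z$ so close to $\eta$ that it lies behind every element of $P$. Then $[o,z]$ passes within $K$ of every point of $Po$, so
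$$d(ho,h'o)\le\big||h|-|h'|\big|+4K\qquad(h,h'\in P).\tag{4}$$
By the choice of $z$, some geodesic $\beta$ to $z$ from a point $x\in B(gao,4C)\subset B(go,2K)$ has no barrier starting at a time in $[1,T-|g|]$.

Let $h\in P$ with $|h|\ge|g|+4K$. Then $|x|\le|h|-2K$. Since $z$ lies behind $h$, the geodesic $\beta$ has a barrier starting in $B(ho,K)$. Its starting time is at least $K\ge1$, and by (4) it is at most $|h|-|g|+7K$. This time must exceed $T-|g|$, so $|h|>T-7K$.

Thus every $h\in P$ has $|h|$ in $[|g|,|g|+4K]$ or in $[T-7K,T]$. By (4), $\#P\le2\,\#\{h\in G:|h|\le11K\}$. ∎

**Proposition 8.** *There is a sublinear function $\kappa$ such that, for almost every $\xi$, every ray $\gamma$ towards $\xi$ satisfies the following for some $c$:*
$$\gamma[t,\,t+c\,\kappa(t)]\text{ contains a barrier for every }t\ge0.\tag{5}$$

*Proof.* **Step 1: the choice of $\kappa$.** Integrating (3) over $T\in[0,2S]$ gives
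$$\Big(\sum_{|g|\le S}e^{-\omega|g|}\Big)\int_0^Sr(m)\,dm\lesssim S.$$
By Lemma 2, $r$ is integrable, so $\sum_nr(n)<\infty$. Choose integers $1\le n_1<n_2<\cdots$ with $j\sum_{n\ge n_j}r(n)\le2^{-j}$, and put
$$\kappa(t)=\min_{j\ge1}\,(n_j+t/j).$$
This is a $1$-Lipschitz sublinear function, and
$$\sum_{n\ge0}r(\kappa(n))\le\sum_{j\ge1}\sum_{n\ge0}r(n_j+n/j)\le\sum_{j\ge1}j\sum_{n\ge n_j}r(n)\le1.$$
Since $r=1$ on $[0,1)$, inequality (3) also gives $\sum_{n<|g|\le n+1}e^{-\omega|g|}\lesssim1$. Hence
$$\sum_{g\in G}e^{-\omega|g|}\,r(\kappa(|g|))<\infty.\tag{6}$$

**Step 2: the exceptional set.** Let $S_g=\{\xi:b_\xi(go)\le6C-|g|\}$. Applying (1) to the set $S_g\cap gZ_m$ gives $\mu(S_g\cap gZ_m)\lesssim e^{-\omega|g|}r(m)$. By (6) and dominated convergence,
$$\sum_{g\in G}\mu\big(S_g\cap gZ_{m+\kappa(|g|)}\big)\longrightarrow0\qquad(m\to\infty).$$
So for almost every $\xi$ there is $m$ such that
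$$\xi\notin S_g\cap gZ_{m+\kappa(|g|)}\quad\text{for all }g\in G.\tag{7}$$

**Step 3: from one barrier to the next.** Fix such $\xi$ and $m$. Let $\gamma$ be a limit of geodesics $\gamma_i=[o,z_i]$ with $z_i\to\xi$, and suppose that $d(\gamma(t),go)\le3C$.

Since $b_{z_i}(\gamma_i(t))=-t$, we have $b_\xi(go)\le3C-t\le6C-|g|$. So $\xi\in S_g$, and (7) gives $g^{-1}z_i\notin X_{m+\kappa(|g|)}$ for large $i$. Also $\gamma_i(t)\in B(go,4C)$ for large $i$. As $\kappa(|g|)\le\kappa(t)+3C$, the geodesic $\gamma_i$ therefore has a barrier starting at a time in
$$[\,t+1,\ t+m+3C+\kappa(t)\,].$$
Only finitely many translates of $A$ meet a given ball, since a translate containing $ho$ has the form $h'A$ with $h'o=ho$. Passing to a subsequence, we see that $\gamma$ also has a barrier starting in this interval.

The starting point of this barrier is again within $3C$ of $Go$, so the step can be repeated. Beginning with $t_0=0$, we obtain starting times $t_1,t_2,\dots$ of barriers with
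$$1\le t_{j+1}-t_j\le m+3C+\kappa(t_j).$$
For $t_j\le t<t_{j+1}$, the barrier starting at $t_{j+1}$ gives (5) with $c=m+3C+L+1$. ∎

## 5. Proof of Theorem 1

**Lemma 9.** *Let $L=15D$, and let $\gamma$ be a ray towards $\xi$ that satisfies (5). Then:*

*(a) $\gamma$ is $\kappa$-contracting;*

*(b) $\gamma$ is $\kappa$-Morse;*

*(c) $|b_\xi-b_\gamma|\le6D$.*

*Proof.* We apply Lemma 3 to barriers, with $D$ in place of $C$.

(a) Let $d(x,y)\le d(x,\gamma)$, $p\in\pi_\gamma(x)$ and $q\in\pi_\gamma(y)$. Suppose that a barrier $\sigma$ lies between $p$ and $q$. Let $p'$ and $q'$ be its endpoints nearest to $p$ and $q$, and take $\bar x\in\pi_\sigma(x)$ and $\bar y\in\pi_\sigma(y)$.

We claim that $d(\bar x,p')\le4D$. If $d(\bar x,p')>D$, Lemma 3 gives $w\in[x,p]$ with $d(w,\bar x)\le2D$. Then $d(w,p)=d(w,\gamma)\le2D$, so $d(\bar x,p')\le d(\bar x,p)\le4D$. Likewise $d(\bar y,q')\le4D$.

Hence $d(\bar x,\bar y)\ge7D$, and Lemma 3 applied to $[x,y]$ gives
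$$d(x,y)\ge\big(d(x,\bar x)-2D\big)+\big(d(\bar x,\bar y)-4D\big)>d(x,\gamma).$$
This is a contradiction, so no barrier lies between $p$ and $q$. As $|p|\le2|x|$, condition (5) gives $d(p,q)\le c\,\kappa(|p|)\le2c\,\kappa(|x|)$. This proves (a), with constant $c'=4c$.

(b) Put $\rho=2\lambda c'$. Let $x$ lie on a $(\lambda,Q)$-quasi-geodesic with endpoints on $\gamma$. We may assume $d(x,\gamma)>\rho\kappa(|x|)$. Take a subpath through $x$ on which $d(y,\gamma)\ge\rho\kappa(|y|)$, with equality at both ends. Let $\ell$ be its length. Along it, $\kappa(|y|)\le\bar\kappa:=\kappa(|x|)+\kappa(\ell)$.

Cut this subpath into consecutive arcs so that an arc starting at $y$ has length $\rho\kappa(|y|)$, except that the last may be shorter. By (a), the ends of each full arc have projections at distance at most $1/(2\lambda)$ times its length. For the last arc the bound is $c'\bar\kappa$. So the ends of the subpath are at most $\ell/(2\lambda)+(c'+2\rho)\bar\kappa$ apart, and
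$$\ell\le\ell/2+\lambda(c'+2\rho)\big(\kappa(|x|)+\kappa(\ell)\big)+Q.$$
Since $\kappa(\ell)=o(\ell)$ and $\kappa\ge1$, we get $\ell=O(\kappa(|x|))$. Hence $d(x,\gamma)\le\ell+\rho\bar\kappa=O(\kappa(|x|))$, with constants depending only on $\lambda,Q,c'$ and $\kappa$.

(c) Note that $b_\xi(\gamma(s))=-s$ for all $s$. Fix $x\in X$ and a barrier $\sigma=\gamma[t,t+L]$ with $t\ge|x|+D$. Then $d([o,x],\sigma)\ge D$, so $\pi_\sigma(x)\subset B(\gamma(t),D)$.

Let $z_i\to\xi$. Since $b_{z_i}\to b_\xi$ uniformly on $\sigma$, the projections of $z_i$ to $\sigma$ tend to $\gamma(t+L)$. By Lemma 3, $[x,z_i]$ passes within $3D$ of $\gamma(t)$ for large $i$. In the limit, this and the triangle inequality give
$$d(x,\gamma(t))-t-6D\le b_\xi(x)\le d(x,\gamma(t))-t.$$
Let $t\to\infty$ through starting times of barriers. ∎

*Proof of Theorem 1.* Proposition 8 with $L=15D$, together with Lemma 9, gives everything except regular contraction.

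For that, apply Proposition 8 to each positive integer $L$, obtaining a function $\kappa_L$, and intersect the countably many sets of full measure. Let $\gamma$ be a ray towards a point of the intersection. Given $L$ and $\theta$, the constant $c$ in (5) satisfies $c\,\kappa_L(T)\le\theta T$ for all large $T$. Then every subsegment of $\gamma[0,T]$ of length $\theta T$ contains a barrier of length $L$, which is itself $D$-contracting. ∎

## 6. Other boundaries

If $X$ is CAT(0), then $\partial X$ is the visual boundary and rank-one isometries are contracting [BF]. So the CAT(0) theorem of [QY] is a special case of Theorem 1.

Qing and Yang also state their result for any *convergence boundary* in the sense of [Y2]. This is the boundary $\partial X$ of a metrizable compactification to which the action extends, together with a partition into classes $[\xi]$. We use only two parts of the definition.

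- The *non-pinched* points satisfy (2).
- Let $\sigma_n$ be $D$-contracting segments with $d(o,\sigma_n)\to\infty$. Let $\Omega_n$ be the set of $y$ such that some geodesic $[o,y]$ meets $N_D(\sigma_n)$ in a set of diameter at least $10D$. After passing to a subsequence, all limits of sequences $y_n\in\Omega_n$ lie in one class. This is Assumption (B) of [Y2].

On such a boundary, put $b_\xi(x)=\liminf_{z\to\xi}b_z(x)$. The measure $\mu_o$ of an $\omega$-dimensional quasi-equivariant quasi-conformal density then satisfies (1).

**Theorem 10.** *Let the action be as in Theorem 1. Let $\mu$ be a probability measure on a convergence boundary that satisfies (1) and gives full measure to the non-pinched points. There is a sublinear function $\kappa$ such that, for almost every $\xi$, every ray towards $\xi$ is regularly contracting and $\kappa$-Morse, and accumulates in $[\xi]$.*

*Proof.* Lemma 6 holds for non-pinched $\xi$, so the covering in Proposition 7 holds up to a null set. The rest of the proof is unchanged, except for Lemma 9(c).

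To replace that part, let $\gamma=\lim[o,z_i]$ with $z_i\to\xi$. Take barriers $\sigma_n\subset\gamma$ of length $15D$ tending to infinity. Each $\Omega_n$ contains $z_i$ for all large $i$, and $\gamma(t)$ for all large $t$. By Assumption (B), a single class contains $\xi$ and every accumulation point of $\gamma$. ∎

**Remark.** The statement of [QY, Theorem 4.1] does not specify the dimension of the density. Our argument applies to any positive dimension at most $\omega_G$, since the bound of Lemma 2 persists when the exponent decreases. Larger dimensions must be excluded. For example, glue a Euclidean plane to each vertex of the Cayley tree of the free group $F_2$, and let $\zeta$ be a direction in the plane at $o$. The action is SCC. For $s>\log3$, the finite measure $\sum_ge^{-s|g|}\delta_{g\zeta}$ is $s$-conformal, but it is carried by rays that end in flats.

## References

[ACT] G. Arzhantseva, C. Cashen and J. Tao, *Growth tight actions*, Pacific J. Math. 278 (2015).

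[BF] M. Bestvina and K. Fujiwara, *A characterization of higher rank symmetric spaces via bounded cohomology*, Geom. Funct. Anal. 19 (2009).

[C] R. Coulon, *Patterson–Sullivan theory for groups with a strongly contracting element*, Ergodic Theory Dynam. Systems (2024); arXiv:2206.07361.

[DPPS] F. Dal'Bo, M. Peigné, J.-C. Picaud and A. Sambusetti, *On the growth of quotients of Kleinian groups*, Ergodic Theory Dynam. Systems 31 (2011).

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. I, 3rd ed., Wiley, 1968.

[GQR] I. Gekhtman, Y. Qing and K. Rafi, *Genericity of sublinearly Morse directions in CAT(0) spaces and the Teichmüller space*, arXiv:2208.04778.

[LY] K. Liu and W. Yang, *Ancona inequalities along generic geodesic rays*, arXiv:2509.11279.

[QRT] Y. Qing, K. Rafi and G. Tiozzo, *Sublinearly Morse boundary II: Proper geodesic spaces*, Geom. Topol. 28 (2024).

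[QY] Y. Qing and W. Yang, *Genericity of sublinearly Morse directions in general metric spaces*, arXiv:2404.18762.

[Y1] W. Yang, *Statistically convex-cocompact actions of groups with contracting elements*, Int. Math. Res. Not. (2019); arXiv:1612.03648.

[Y2] W. Yang, *Conformal dynamics at infinity for groups with contracting elements*, arXiv:2208.04861.
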